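# Dirac Variables, the Gauss Zero Mode and the Continuum Limit of Finite-Volume Two-Dimensional QED with Massive Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional QED on a ring, with $N_f$ flavours of arbitrary mass, is reduced to Dirac variables and the zero mode of the Gauss constraint. The reduced Hamiltonian is self-adjoint and has discrete spectrum. We prove that, at every coupling and vacuum angle, its excitation energies are those of the unreduced Kogut–Susskind gauge theory up to an error $O(a^2)$, where $a$ is the lattice spacing. Besides the known shift $-N_fe^2a/8$, the bare masses receive an explicit shift of order $a^2\ln a$, which is absent for one flavour. The free massive scalar field with a decoupled collective mode is the special case of one massless flavour.

## 1. Introduction

The physical degrees of freedom of a gauge theory become visible once the Gauss constraint is solved. In Dirac's approach [1] the solution is used to dress the charged fields, and in a finite volume one mode of the gauge field survives this step. Gogilidze, Ilieva and Pervushin [2] followed this route for two-dimensional QED with one massless fermion. They traced Coleman's angle $\theta$ [3] to the surviving collective variable and reduced the local dynamics to a free scalar field of mass $e/\sqrt\pi$. Their argument is formal and relies on the solvability of the massless model. Massive fermions couple to the collective variable, and no exact solution is then available.

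Our purpose is to carry out the reduction for $N_f$ flavours of arbitrary masses $m_f$, and to prove that it gives the spectrum of the unreduced theory. We define the latter by the Kogut–Susskind Hamiltonian [4] on a ring, with spacing $a$ and bare masses

$$\mu_f=m_f-\frac{N_fe^2a}{8}+\frac{e^2a^2}{4\pi}\ln\frac1a\,\sum_{g\ne f}m_g+r_f . \tag{1}$$

Here $r=\max_f|r_f|$ is an optional mistuning, at most of order $a^2\ln(1/a)$. Let $E^a_j$ be the lattice levels and $E^0_j$ those of the reduced continuum Hamiltonian, both in increasing order with multiplicity. We prove that for all $e>0$, all $\theta$ and all real $m_f$

$$\big|(E^a_j-E^a_0)-(E^0_j-E^0_0)\big|\le C_j\,(a^2+r). \tag{2}$$

The massless model on a ring was solved in [5] and treated rigorously in [6]. The massive model was constructed by bosonization in [7], and its collective variable was studied in [8]. An exact lattice rewriting with infinitely many fermions per site was given in [9].

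The term linear in $a$ in (1) was found from a discrete chiral symmetry by Dempsey, Klebanov, Pufu and Zan [10] (see [11] for several flavours). Ludwig and Urbach [12] showed that it removes the odd powers of $a$ from the Symanzik effective Hamiltonian, leaving possible logarithms undetermined. For one flavour, Okuda [13] matched the terms of order $a^2$ and found no logarithm in the critical mass at that order. Both works assume that the effective Hamiltonian describes the lattice theory. We make no such assumption and use no expansion in $e$ or $m_f$. To our knowledge, the bound (2) and the logarithmic term in (1) are new.

We first solve the constraint and construct the reduced dynamics. We then determine the high-momentum part of its stationary states and use it to compare the two spectra. The tools are number-operator estimates and dressing, as in constructive field theory [14], and the localization identity of Schrödinger operator theory [15].

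## 2. Gauss Constraint and the Collective Variable

We choose units in which the ring has length $2\pi$. It carries $2M$ sites $x_n=na$, with $a=\pi/M$ small, and we put $\kappa=e^2/4\pi$. The Hamiltonian and the constraint are

$$H_{\rm KS}=\frac{e^2a}2\sum_n\Big(L_n+\frac\theta{2\pi}\Big)^2+\sum_{f,n}\Big[\mu_f(-1)^n\chi^\dagger_{fn}\chi_{fn}-\frac i{2a}\big(\chi^\dagger_{fn}e^{i\alpha_n}\chi_{f,n+1}-{\rm h.c.}\big)\Big], \tag{3}$$

$$L_n-L_{n-1}=Q_n=\sum_f\Big(\chi_{fn}^\dagger\chi_{fn}-\frac{1-(-1)^n}2\Big),\qquad L_n=-i\frac{\partial}{\partial\alpha_n}. \tag{4}$$

Thus physical states are neutral and obey $\Psi(\alpha_n+\lambda_n-\lambda_{n+1})=e^{i\sum\lambda_nQ_n}\Psi(\alpha)$. Every configuration is gauge equivalent to a constant one, $\alpha_n=aN$, where $N=\frac1{2\pi}\sum_n\alpha_n$ is the collective variable of [2]. Restricting to these configurations is the lattice form of Dirac's dressing.

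The map $\Psi\mapsto\Phi(N)=e^{i\theta N}\Psi(aN,\dots,aN)$ is unitary onto the neutral Fock-space valued functions with norm $\int_0^1\|\Phi(N)\|^2dN$ and

$$\Phi(N+1)=e^{i\theta}S\,\Phi(N),\qquad S=e^{-i\sum_nx_nQ_n}. \tag{5}$$

Condition (5) comes from the large gauge transformation $\lambda_n=-x_n$. The zero mode of the electric field becomes $a\sum_n(L_n+\theta/2\pi)=P=-i\partial_N$.

Write $\chi_n=(2M)^{-1/2}\sum_lc_le^{ilx_n}$. For the physical momentum $p=l+N$ define the spinor $\psi(p)=(c_l,c_{l+M})^T$, so that $\psi(p+M)=\sigma_1\psi(p)$. Sums over $p$ run over $\mathbb Z+N$ modulo $M$, and sums over $k$ over $-M<k\le M$, $k\neq0$. With

$$\rho_k=\sum_{f,p}\psi_f^\dagger(p+k)\psi_f(p),$$

the constraint reads $(1-e^{ika})\sum_ne^{ikx_n}L_n=\rho_k+N_fM\delta_{k,M}$. We insert this in (3) and note that $\rho_M$ is the mass operator. Up to a constant,

$$H=\kappa P^2+\sum_{f,p}\psi_f^\dagger\big[s(p)\sigma_3+(m_f+\beta_f)\sigma_1\big]\psi_f+\kappa\sum_kv(k)\rho_k^\dagger\rho_k, \tag{6}$$

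$$s(p)=\frac{\sin ap}a,\qquad v(k)=\frac{a^2}{4\sin^2(ak/2)},\qquad \beta_f=\mu_f+\frac{N_fe^2a}8-m_f .$$

The shift of [10] has appeared here as the cross term at $k=M$.

## 3. Dirac Observables for Massive Fermions

We suppress the flavour index where possible. Choose a smooth function $\vartheta(s)$ such that

$$\vartheta(s)=\arctan(m/s)\ \ (s\ge1),\qquad\vartheta(-s)=\pi-\vartheta(s).$$

This can be done smoothly in $m$, including $m\le0$. Put $\varphi(p)=\vartheta(s(p))$ and

$$\psi(p)=\begin{pmatrix}\cos\frac\varphi2\\ \sin\frac\varphi2\end{pmatrix}b(p)+\begin{pmatrix}-\sin\frac\varphi2\\ \cos\frac\varphi2\end{pmatrix}d^\dagger(p). \tag{7}$$

Then $\varphi(p+M)=\pi-\varphi(p)$, $b(p+M)=b(p)$ and $d(p+M)=-d(p)$. We use the occupation basis of these quanta at each $N$, built on the vacuum in which the modes $l=0,\dots,M-1$ of $d^\dagger$ are filled in this order. Since the basis depends on $N$, the momentum $P$ is replaced by $P+\mathcal A$, where

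$$\mathcal A=\frac i2\sum_{f,p}\varphi'(p)\,(b^\dagger d^\dagger-d\,b). \tag{8}$$

The operator $S$ lowers every label $l$ by one, and it maps the vacuum at $N$ to the vacuum at $N+1$ with no phase. Indeed, it multiplies the empty lattice by $(-1)^{MN_f}$. For each flavour, reordering the filled modes gives $(-1)^{M-1}$, and the mode crossing the zone boundary gives $-1$. Hence (5) becomes

$$\Phi(N+1)=e^{i\theta}T\,\Phi(N), \tag{9}$$

where $T$ fixes the vacuum and lowers the labels of the quanta.

With $\Delta=\varphi(p+k)-\varphi(p)$, the normal-ordered density is

$$:\!\rho_k\!:\;=\sum_{f,p}\Big\{\cos\tfrac\Delta2\,\big[b^\dagger(p+k)b(p)-d^\dagger(p)d(p+k)\big]+\sin\tfrac\Delta2\,\big[b^\dagger(p+k)d^\dagger(p)-d(p+k)b(p)\big]\Big\}. \tag{10}$$

We call the two terms the scattering factor and the pair factor. The only nonzero vacuum value is $\langle\rho_M\rangle=-\sum_{f,p}\sin\varphi$.

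Now apply Wick's theorem to (6). The two exchange contractions insert the difference of the band projectors at $p+k$, which in the basis (7) is $\sigma_3\cos\Delta+\sigma_1\sin\Delta$. The direct contraction occurs only for $k=M$. Therefore

$$H^a=\kappa(P+\mathcal A)^2+\sum_{f,p}\big[D\,(b^\dagger b+d^\dagger d)+B\,(b^\dagger d^\dagger+d\,b)\big]+\kappa\sum_kv(k):\!\rho_k^\dagger\rho_k\!:+\,U(N), \tag{11}$$

where the third term is purely quartic, and

$$D=\varepsilon(s)+{\rm Re}\,J,\qquad B=\tilde\varepsilon(s)+{\rm Im}\,J,\qquad \varepsilon=s\cos\vartheta+m\sin\vartheta,\qquad\tilde\varepsilon=m\cos\vartheta-s\sin\vartheta,$$

$$J(p)=\kappa\sum_kv(k)e^{i\Delta}+i\,t\,e^{-i\varphi(p)},\qquad t_f=\beta_f-\frac{\kappa a^2}2\sum_{g,p}\sin\varphi_g(p). \tag{12}$$

For $|s|\ge1$ we have $\varepsilon=\sqrt{s^2+m^2}$ and $\tilde\varepsilon=0$.

The potential of the collective variable is $U=U_0+U_1$, with $U_0=-\sum_{f,p}\varepsilon(s(p))$ and

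$$U_1=-\sum_{f,p}\beta_f\sin\varphi+\frac{\kappa a^2}4\Big(\sum_{f,p}\sin\varphi\Big)^2+\kappa\sum_{k}v(k)\sum_{f,p}\sin^2\frac\Delta2 .$$

We subtract the mean values over $N$. After this, $U_0$ and $U_1$ are the periodic functions of zero mean that satisfy

$$U_0''''=-\sum_{f,p}(\varepsilon\circ s)''''(p),\qquad U_1'=-\sum_{f,p}\varphi'(p)\,{\rm Im}\,J(p). \tag{13}$$

The second equation follows by differentiating and substituting $p\to p-k$, $k\to-k$ in the term containing $\varphi'(p+k)$.

Equations (8)–(13) also make sense at $a=0$, with $s(p)=p$, $v(k)=k^{-2}$, $t=0$ and sums over all integer labels. They define the reduced continuum Hamiltonian $H^0$. All contractions have been kept, and only $N$-independent constants have been discarded.

We now collect some elementary bounds. Put $\langle p\rangle=(1+{\rm dist}(p,M\mathbb Z)^2)^{1/2}$, with $|p|$ in place of the distance when $a=0$, and put $\omega=\sqrt{1+s^2}$. The sign $\lesssim$ means inequality up to a constant independent of $a\ge0$, of $\theta$ and of the momentum scales below. The constant is uniform for masses in a bounded set. The function $\omega$ is comparable to $\langle p\rangle$, $v(k)$ is comparable to $k^{-2}$, and

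$$|\sin\varphi|\lesssim\langle p\rangle^{-1},\qquad|\varphi^{(n)}|\lesssim\langle p\rangle^{-1-n}\quad(n\ge1). \tag{14}$$

Let $\delta$ denote a lattice quantity minus its continuum counterpart. For $|p|\le9M/16$, the expansion $s=p-a^2p^3/6+O(a^4p^5)$ gives

$$|\delta\omega^{(n)}|\lesssim a^2\langle p\rangle^{3-n},\qquad|\delta\varphi^{(n)}|\lesssim a^2\langle p\rangle^{1-n}\quad(n=0,1),\qquad|\delta\cos\varphi|\lesssim a^2 . \tag{15}$$

For $|p|\ge2$ in this range, $\sin\varphi=m/|p|+O(\langle p\rangle^{-2}+a^2|p|)$. Hence $\sum_p\sin\varphi=2m\ln(1/a)+O(1)$, and (1) gives

$$t_f=-\kappa a^2m_f\ln(1/a)+r_f+O(a^2). \tag{16}$$

To bound ${\rm Im}\,J$, use $|\sin\Delta|\lesssim|k|\langle p\rangle^{-2}$ for $|k|\le\langle p\rangle/4$. For the other $k$, use $|\sin\Delta|\lesssim\langle p\rangle^{-1}+\langle p+k\rangle^{-1}$ and the Schwarz inequality. This gives

$$|D-\omega|\lesssim1,\qquad|B|+|{\rm Im}\,J|\lesssim\langle p\rangle^{-3/2}. \tag{17}$$

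In particular, the sum for $U_1'$ converges absolutely. It has zero mean also at $a=0$, because each $k$ contributes the derivative of a periodic function.

Finally, $(\varepsilon\circ s)''''=\big([\partial_s^2-a^2(s\partial_s)^2]^2\varepsilon\big)\circ s$. For $|p|\le M/2$ this differs from $\varepsilon''''(p)$ by $O(a^2\langle p\rangle^{-3}+a^4\langle p\rangle)$, and the integral of $|\varepsilon''''|$ over $|p|>M/2$ is $O(a^4)$. So $\delta U_0''''$ has $L^1$ norm $O(a^2)$, and

$$|\delta U_0|\lesssim a^2. \tag{18}$$

Thus $U$ is bounded uniformly in $a$.

## 4. Quantum Dynamics of the Reduced System

In this section and the next, $H$ stands for $H^a$ with $a\ge0$. Let $\nu$ be one plus the number of quanta, and put

$$H_*=\kappa P^2+\sum_{f,p}\omega\,(b^\dagger b+d^\dagger d)+1,\qquad\|\Phi\|_+^2=\langle\Phi,H_*\Phi\rangle .$$

The Pauli principle gives $\nu^2\lesssim H_*$. We write

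$$H=H_*+Z+W,\qquad Z=\kappa(P\mathcal A+\mathcal AP+\mathcal A^2).$$

Here $W$ is a normal-ordered polynomial of degree four. By (14), $\mathcal A$ and $\partial_N\mathcal A$ are bounded, and their parts with $\langle p\rangle\ge K$ have norm $O(1/K)$.

We use the number-operator estimate [14]. Consider a normal-ordered monomial with $n$ creation and $n'$ annihilation operators. If $\|w\|$ is the norm of its kernel as a map from $n'$ legs to $n$ legs, its matrix elements are bounded by $C\|w\|\,\|\nu^{n/2}\Phi'\|\,\|\nu^{n'/2}\Phi\|$.

For a quartic kernel let $\bar p=\max_i\langle p_i\rangle$. All our kernels conserve momentum (modulo $M$ on the lattice), so three legs determine the fourth. By counting and the Schur test, a kernel with $|w|\le1$ supported in $\bar p\le2K$ satisfies

$$\|w\|\lesssim K^{3/2}\ \ \text{if all legs are on one side},\qquad\|w\|\lesssim K\ \ \text{otherwise}. \tag{19}$$

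Treating $\langle p\rangle\le4|k|$ and $\langle p\rangle>4|k|$ separately, we get from (14)

$$\big|\partial_N^n\sin\tfrac\Delta2\big|\lesssim\frac{k^2}{k^2+\langle p\rangle^2}\qquad(n=0,1,2). \tag{20}$$

For $n=1$ there is an additional factor $1/\min(\langle p\rangle,\langle p+k\rangle)$.

The part of the quartic term with $|k|>k_0$ has kernel norm $O(k_0^{-1/2})$. There are three cases.

- Two scattering factors contribute $O(k^{-2})$ for each $k$.
- A pair factor has $\ell^2$ norm $O(|k|^{1/2})$, so one factor of each kind contributes $O(|k|^{-3/2})$.
- Two pair factors give $|w|\lesssim(k_0+\bar p)^{-2}$. We apply (19) on the shells $K\le\bar p<2K$, $K=1,2,4,\dots$, and sum.

The part with $|k|\le k_0$ is nonnegative before normal ordering, so afterwards it is bounded below by $-C(k_0)\nu$. By (17), the quadratic terms of $W$ are bounded by $C\nu$. Also $(P+\mathcal A)^2\ge\frac12P^2-\mathcal A^2$. Fixing $k_0$ large, we obtain

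$$cH_*-C\le H\le CH_* \tag{21}$$

with $c>0$, uniformly in $a$.

So $H$ is a closed form on the form domain of $H_*$ and defines a self-adjoint operator. The fermionic part of $H_*$ has compact resolvent and $N$ ranges over a compact interval. Hence the spectrum of $H$ is discrete.

We need one more property of the quartic kernels. Suppose a created leg has $\langle p\rangle\ge K$ while all annihilated legs have $\langle p\rangle<K/2$. If the largest leg belongs to a pair factor, (20) applies. If it belongs to a scattering factor, then $|k|\ge\bar p/2$. In both cases

$$|w|\lesssim\bar p^{\,-2}. \tag{22}$$

By (19), this part of the kernel has norm $O(K^{-1/2})$ for the term $W_+$ that creates four quanta, and $O(K^{-1})$ for all other terms. By (17), the bound $O(K^{-1})$ also holds for the quadratic terms.

## 5. High-Momentum Structure of the Stationary States

Let $H\Psi=E\Psi$ and $\|\Psi\|=1$. Constants may now depend on an upper bound for $E$. We write $\Phi=\mathcal O(x)$ if $\|\nu^h\Phi\|\le C_hx$ for every $h$.

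We first bound the number of quanta. Let $\tau=\min(\nu,n_0)^h$, and let $\Psi_n$ be the component of $\Psi$ with $\nu=n$. The eigenvalue equation gives the localization identity

$$\langle\tau\Psi,(H-E)\tau\Psi\rangle=-\tfrac12\sum_{n,n'}\big(\tau(n)-\tau(n')\big)^2\langle\Psi_n,H\Psi_{n'}\rangle .$$

Only terms with $0<|n-n'|\le4$ contribute. For them $|\tau(n)-\tau(n')|\lesssim\tau(n)/n$, while $W$ contributes at most a factor $Cn^2$. The right side is therefore at most $C\|\tau\Psi\|\,\|\tau\Psi\|_+$. By (21),

$$\|\nu\tau\Psi\|\lesssim\|\tau\Psi\|_+\lesssim\|\tau\Psi\|.$$

Letting $n_0\to\infty$ and inducting on $h$, we find that $\Psi$ and $P\Psi$ are $\mathcal O(1)$. The eigenvalue equation then gives $H_*\Psi=\mathcal O(1)$.

Let $\Pi_K$ project, at each $N$, onto the configurations that contain a quantum with $\langle p\rangle\ge K$. Choose a smooth function $0\le\zeta\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $X_K$ multiply a configuration by $\prod_i\zeta(\langle p_i\rangle/K)$, and put $F_K=1-X_K$.

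These operators respect (9). We have $F_K=\Pi_KF_K$, and $F_K=1$ on the range of $\Pi_{2K}$. The first two $N$-derivatives of $F_K$ are bounded by $C\nu^2/K$ and vanish on that range. On the lattice we use $F_K$ only for $K\le M/8$. Bounds on $\Pi_K$ for larger $K$ follow by monotonicity, since $\Pi_K=0$ for $K>M$.

If $\Phi=\Pi_K\Phi$ and $K$ is large, then $\langle\Phi,(H_*-E)\Phi\rangle\ge\frac12\|\Phi\|_+^2\ge cK\|\Phi\|^2$. As $\nu$ commutes with $H_*$,

$$(H_*-E)\Phi=\mathcal O(x)\quad\Longrightarrow\quad\Phi=\mathcal O(x/K),\qquad\|\nu^h\Phi\|_+\lesssim xK^{-1/2}. \tag{23}$$

Bounded values of $K$ are already covered by the preceding estimates.

Suppose now that $\Pi_K\Psi$ and $\Pi_KP\Psi$ are $\mathcal O(K^{-\sigma})$ for all $K$. Split $\Psi$ into $\Pi_{K/2}\Psi$ and the rest, and apply (22) to the rest. For $Z$, split $\mathcal A$ at $\langle p\rangle=K$; its lower part commutes with $\Pi_K$. Since $[P^2,F_K]\Psi=\mathcal O(K^{-1})$, we obtain

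$$(H_*-E)F_K\Psi=-F_KW_+\Psi+\mathcal O(K^{-\sigma}+K^{-1}),\qquad F_KW_+\Psi=\mathcal O(K^{-\sigma}+K^{-1/2}). \tag{24}$$

The supposition is true for $\sigma=0$, and (23) improves it to $\sigma=\frac12$. A second application gives

$$\Pi_K\Psi=\mathcal O(K^{-3/2}),\qquad\Pi_KP\Psi=\mathcal O(K^{-1}),\qquad\|F_K\Psi\|_+\lesssim K^{-1}. \tag{25}$$

Thus (24) holds with $\sigma=1$, and this determines the leading part of the tail. Let $Y[y]$ be the operator creating four quanta with the antisymmetric kernel $y$, so that $W_+=Y[w_+]$. Put

$$y_*=\frac{w_+}{\sum_i\omega(p_i)},\qquad z_K=1-\prod_{i=1}^4\zeta(\langle p_i\rangle/K),\qquad \tilde Y=Y[z_Ky_*].$$

By (20), the kernel of $\tilde Y$ and its first two $N$-derivatives are $O(\bar p^{\,-3})$. By (19), their norms are $O(K^{-3/2})$. Therefore

$$(H_*-E)\tilde Y\Psi=Y[z_Kw_+]\Psi+\tilde Y(H_*-E)\Psi+\kappa[P^2,\tilde Y]\Psi=Y[z_Kw_+]\Psi+\mathcal O(K^{-3/2}).$$

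This identity is first obtained for kernels of bounded support, and it extends because $H_*$ is closed.

On the other hand, $F_KW_+=Y[z_Kw_+]+Y[(1-z_K)w_+]F_K$, and the last term applied to $\Psi$ is $\mathcal O(K^{-3/2})$. Adding (24) and using (23), we find $F_K\Psi+\tilde Y\Psi=\mathcal O(K^{-2})$.

We use this at scale $K/2$ and apply $\Pi_K$. The part of the kernel with $\bar p<K$ then acts on $\Pi_K\Psi$ and gives $\mathcal O(K^{-3})$. Hence

$$\Pi_K\Psi=-Y[y_*1_{\bar p\ge K}]\Psi+\mathcal O(K^{-2}). \tag{26}$$

So the leading tail is produced by one operator, the same for all stationary states. Relations (25) and (26) are linear in $\Psi$, so they extend to the span of any fixed number of the lowest eigenvectors.

## 6. Self-Energy and the Mass Shift

We next compare the functions $J$ for $\langle p\rangle\le M/16$, taking the representative $p$ near zero. Write $k=q$ or $k=q+M$ modulo $2M$, with $-M/2<q\le M/2$, and put $q_0=4\langle p\rangle$.

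Consider first $|q|\le q_0$. Here $\delta v(q)$ and $v(q+M)$ are $O(a^2)$. The terms with these weights have real part $O(a^2q_0)$. Their imaginary part is $O(a^2\ln q_0)$, because $|\sin\Delta|\lesssim\langle p\rangle^{-1}+\langle p+q\rangle^{-1}$. The remaining terms are $q^{-2}\delta e^{i\Delta}$. By (15), $|\delta\Delta|\lesssim a^2|q|$, so they sum to $O(a^2\ln q_0)$.

The contribution of $|q|>q_0$ to $\sum_kv(k)e^{i\Delta}$ is

$$e^{-i\varphi(p)}\sum_{|q|>q_0}\big[v_-(q)\cos\varphi(p+q)+i\,v_+(q)\sin\varphi(p+q)\big],\qquad v_+=\frac1{s(q)^2},\quad v_-=\frac{\cos aq}{s(q)^2}. \tag{27}$$

At $a=0$ the same formula holds with $v_\pm=q^{-2}$ and unrestricted $|q|>q_0$. The sum is $O(1/\langle p\rangle)$, so the change of the prefactor costs $O(a^2)$.

The function $\cos\varphi$ is odd, while $v_-$ is even and vanishes at $q=M/2$. In the cosine sum we may therefore replace $\cos\varphi(p+q)$ by

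$$\tfrac12[\cos\varphi(q+p)-\cos\varphi(q-p)]=O(|p|\,|q|^{-3}).$$

Since $\delta v_-$ and $\delta\cos\varphi$ are $O(a^2)$, the lattice and continuum cosine sums differ by $O(a^2)$. This includes the continuum terms with $|q|>M/2$.

In the sine sum, $\sin\varphi=m/\sqrt{s^2+m^2}$. Expanding,

$$\delta v_+=\frac{a^2}3+O(a^4q^2),\qquad\sin\varphi(p+q)=\frac m{|q|}+O\Big(\frac{\langle p\rangle}{q^2}+a^2|q|\Big),$$

$$\delta\sin\varphi(p+q)=\frac{ma^2|q|}6+O(a^2\langle p\rangle+a^4|q|^3).$$

It follows that

$$\delta\big[v_+\sin\varphi\big]=\frac{a^2m}{2|q|}+O\Big(\frac{a^2\langle p\rangle}{q^2}+a^4|q|\Big).$$

Summing over $q_0<|q|\le M/2$ gives $a^2m\ln(1/a)+O(a^2\ln q_0)$. The continuum terms beyond $M/2$ add $O(a^2)$.

Thus the exchange term contributes $i\kappa a^2m_f\ln(1/a)\,e^{-i\varphi}$ to $\delta J$. By (16), the last term of (12) cancels it. This is the origin of the logarithm in (1): the direct term involves all flavours, and the exchange term removes the flavour $f$ itself. We are left with

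$$|{\rm Re}\,\delta J|\lesssim a^2\langle p\rangle+r,\qquad|{\rm Im}\,\delta J|\lesssim a^2\ln(2\langle p\rangle)+r. \tag{28}$$

The same two bounds hold for $\delta(D-\omega)$ and $\delta B$, respectively.

Now insert (15), (17) and (28) in (13). The momenta with $\langle p\rangle>M/16$ contribute $O(a^{5/2})$ by (14) and (17). Together with (18), this gives

$$|\delta U|\lesssim a^2+r. \tag{29}$$

## 7. The Spectrum in the Continuum Limit

Put $\Lambda=M/32$. States whose quanta all have $\langle p\rangle<2\Lambda$ belong to both Hilbert spaces, since (9) is the same condition for them. Let $\Psi$ be a unit vector in the span of the first $j+1$ eigenvectors of $H^0$, or of $H^a$ provided that $E_j^a$ is bounded. Set $\Phi=X_\Lambda\Psi$. We compare the two energies of $\Phi$.

Only kernels with $\bar p<2\Lambda$ enter the expectation of $W$. In such a kernel the two legs of a factor (10) differ by an integer $q$, and $k=q$ or $k=q+M$. Let $\ell$ be the smallest of the numbers $\langle p_i\rangle$ and $\langle p_i-p_{i'}\rangle$, $i\ne i'$. We have $\delta v(q),\,v(q+M)=O(a^2)$, $\delta\Delta=O(a^2|q|)$ and $\partial_N\delta\Delta=O(a^2)$. With (14), this shows that every quartic kernel satisfies

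$$|\delta w|\lesssim a^2,\qquad|\partial_N\delta w|\lesssim a^2/\ell. \tag{30}$$

Let $y$ be the continuum kernel $y_*$ multiplied by $\prod_i\zeta(\langle p_i\rangle/\Lambda)$, and put $Y_K=Y[y1_{\bar p\ge K}]$. By (15) and (30), $|\delta y_*|\lesssim a^2/\bar p$, so $\delta y_*$ has norm $O(a^2\Lambda^{1/2})=O(\Lambda^{-3/2})$ on these momenta. Applying $X_\Lambda$ to (25) and (26), we find for $K\le2\Lambda$, whichever theory $\Psi$ came from,

$$\Pi_K\Phi=\mathcal O(K^{-3/2}),\qquad\Pi_KP\Phi=\mathcal O(K^{-1}),\qquad\Pi_K\Phi=-Y_K\Phi+\mathcal O(K^{-2}+\Lambda^{-3/2}). \tag{31}$$

Decompose each term of $\langle\Phi,(H^a-H^0)\Phi\rangle$ into shells $K=1,2,4,\dots$ according to its largest leg. A leg in the shell $K$ allows us to insert $\Pi_K$ on its side. Then (19) and (28)–(31) give the following bounds.

| Term | Contribution of the shell $K$ |
|---|---|
| $\delta(D-\omega)$ | $(a^2K+r)\,K^{-3}$ |
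| $\delta B$ | $(a^2\ln2K+r)\,K^{1/2}K^{-3/2}$ |
| quartic terms with legs on both sides | $a^2K\cdot K^{-3/2}$ |

These sum to $O(a^2+r)$, and the potential is covered by (29).

For the term $(P+\mathcal A)^2$, let $\mathcal A_<$ be the part of $\mathcal A$ with $\langle p\rangle<2\Lambda$. The other part creates vectors orthogonal to $(P+\mathcal A_<)\Phi$, of squared norm $O(\Lambda^{-3})$. The rest of the difference is $\kappa\,{\rm Re}\langle\Phi',\delta\mathcal A_<\Phi\rangle$, where $\Phi'=(2P+\mathcal A^a_<+\mathcal A^0_<)\Phi$. We have $\Pi_K\Phi'=\mathcal O(K^{-1})$, and the kernel of $\delta\mathcal A_<$ is $O(a^2)$. So a shell contributes $O(a^2K^{1/2}K^{-1})$, and the sum is $O(a^2)$.

Two terms remain, those containing $\delta\omega$ and $\delta w_+$. Each of their shells is of order $a^2$, so together they produce a logarithm. We show that it is the same in every state.

Let $y_1,y_2$ be momentum-conserving kernels, supported in $\bar p\ge K$ and bounded by $\bar p^{\,-3}$. Then

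$$\langle Y[y_1]\Phi,Y[y_2]\Phi\rangle=24\int_0^1\Big(\sum\bar y_1y_2\Big)\|\Phi(N)\|^2dN+O(K^{-4}). \tag{32}$$

To see this, apply Wick's theorem. The full contraction is the term displayed. A partial contraction composes the two kernels as maps with legs on both sides, and each has norm $O(K^{-2})$ by (19). The uncontracted term is $O(K^{-6})$, because $Y[y_i]^\dagger\Phi=Y[y_i]^\dagger\Pi_K\Phi=\mathcal O(K^{-3})$.

Let $\Omega_K$ be the one-body operator with energy $\delta\omega$ restricted to $K\le\langle p\rangle<2K$. It is bounded by $Ca^2K^3\nu$, and $\Omega_K=\Pi_K\Omega_K\Pi_K$. Let $w_K$ be the shell $K$ of $\delta w_+$. By (31),

$$\langle\Phi,\Omega_K\Phi\rangle+2{\rm Re}\langle\Phi,Y[w_K]\Phi\rangle=\langle Y_K\Phi,\Omega_KY_K\Phi\rangle-2{\rm Re}\langle Y_K\Phi,Y[w_K]\Phi\rangle+O\big(a^2K^{-1/2}+a^2(K/\Lambda)^{3/2}\big).$$

Commute $\Omega_K$ through $Y_K$. The commutator multiplies the kernel by the sum of $\delta\omega$ over the legs in the shell. The term with $Y_K\Omega_K\Phi$ contributes $O(a^2K^{-3/2})$. Now (32) applies to both expressions, with error $O(a^2K^{-1})$. All these errors sum to $O(a^2)$, and the main terms add up to $\int_0^1c_a(N)\|\Phi(N)\|^2dN$, where

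$$c_a(N)=24\sum\Big[|y|^2\sum_{i=1}^4\delta\omega(p_i)-2\,{\rm Re}\,\bar y\,\delta w_+\Big]. \tag{33}$$

The summand is $O(a^2\bar p^{\,-3})$, so $|c_a|\lesssim a^2\ln(1/a)$. By (15), (30) and the remark after (20), its $N$-derivative is $O(a^2\bar p^{\,-3}\ell^{-1})$. On a shell, each $p_i$ and each $p_i-p_{i'}$ takes a given value at most $CK^2$ times. The sum of $\ell^{-1}$ over the shell is thus $O(K^2\ln2K)$, and $|\partial_Nc_a|\lesssim a^2$. Altogether,

$$\langle\Phi,(H^a-H^0)\Phi\rangle=c_a(0)\,\|\Phi\|^2+O(a^2+r). \tag{34}$$

It remains to compare $\Phi$ with $\Psi$ in the theory $H$ to which $\Psi$ belongs. The vector $H\Psi$ lies in the same span as $\Psi$. Hence (21) and (25) give $\|\Phi\|^2=1+O(\Lambda^{-3})$ and

$$\langle\Phi,H\Phi\rangle=\langle\Psi,H\Psi\rangle-2{\rm Re}\langle H\Psi,F_\Lambda\Psi\rangle+\langle F_\Lambda\Psi,HF_\Lambda\Psi\rangle=\langle\Psi,H\Psi\rangle+O(\Lambda^{-2}). \tag{35}$$

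In particular, for small $a$ the vectors $\Phi$ form a space of dimension $j+1$.

Take first the eigenvectors of $H^0$. The min–max principle, with (34) and (35), yields

$$E_j^a\le E_j^0+c_a(0)+O(a^2+r).$$

So $E^a_j$ is bounded uniformly in $a$, and we may start from the lattice eigenvectors instead. This yields the opposite inequality. Therefore

$$E^a_j=E^0_j+c_a(0)+O(a^2+r),$$

with $c_a(0)$ independent of $j$. Subtracting the equation for $j=0$, we arrive at the main result.

**For all $N_f\ge1$, $e>0$, $\theta$ and real masses $m_f$, the reduced Hamiltonian $H^0$ is self-adjoint, bounded below and has discrete spectrum. With the bare masses (1), the excitation energies of the gauge theory (3), (4) satisfy (2) for all sufficiently small $a$. The constant $C_j$ is uniform in $\theta$ and for masses in bounded sets.**

In particular, the gaps of $H^0$ do not depend on the interpolation chosen for $\vartheta$.

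The shift $-N_fe^2a/8$ alone gives an error $O(a^2)$ for one flavour or for vanishing masses, and $O(a^2\ln(1/a))$ in general. More precisely, by the uniformity in the masses, the lattice gaps then agree up to $O(a^2)$ with the continuum gaps at

$$m_f'=m_f-\frac{e^2a^2}{4\pi}\ln\frac1a\sum_{g\ne f}m_g .$$

So the logarithm in (1) cannot be omitted whenever a gap has a nonzero derivative in this direction.

## 8. Decoupling of the Collective Variable at Zero Mass

For $N_f=1$ and $m=0$, the operator $H^0$ is the solvable Hamiltonian of [5, 6]. We recall the identification. The rotation (7) now affects only the modes with $|p|<1$, and we undo it. By (13), the free Dirac sea has energy $(N-\frac12)^2$ for $0<N<1$, up to a constant. Moving $n$ fermions from the left-moving to the right-moving branch changes this to $x^2$, where $x=N+n-\frac12$.

Condition (9) joins the sectors $n$ into one line $x\in\mathbb R$, and $\theta$ is removed by changing their phases. Bosonization [5, 6] gives $\rho_k=\sqrt{|k|}\,(\gamma_k^\dagger+\gamma_{-k})$ with canonical Bose operators $\gamma_k$, and identifies the remaining free energy with $\sum|k|\gamma_k^\dagger\gamma_k$. Up to a constant,

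$$H^0=\kappa P^2+x^2+\sum_{k\ne0}\Big[|k|\,\gamma_k^\dagger\gamma_k+\frac\kappa{|k|}:\!(\gamma_k+\gamma_{-k}^\dagger)(\gamma_k^\dagger+\gamma_{-k})\!:\Big]. \tag{36}$$

This holds on vectors with finitely many bosons in finitely many modes and smooth, compactly supported dependence on $x$. These form a core for the right side, so the two self-adjoint operators coincide.

The frequencies are $\sqrt{k^2+4\kappa}$, $k\in\mathbb Z$. By (2), each excitation energy of the lattice theory with $\mu=-e^2a/8$ equals

$$\sum_{k\in\mathbb Z}n_k\sqrt{k^2+e^2/\pi}+O(a^2)$$

for the corresponding occupation numbers $n_k$, uniformly in $\theta$.

This recovers the free massive field and the decoupling described in [2], now from the unreduced theory and with an error bound. With our periodic fermions the decoupled mode is an oscillator, as in [5]. The rotor levels discussed in [2] belong here to the gauge field without fermions.

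## 9. Concluding Remarks

The reduction to Dirac variables does not depend on exact solvability. For any masses it gives a self-adjoint Hamiltonian, in which the zero mode of the Gauss constraint interacts with the fermions through the connection $\mathcal A$, the potential $U$ and the shifted momenta. Its excitation energies are those of the Kogut–Susskind theory to second order in the lattice spacing.

Two logarithms arise at that order. One comes from the universal four-particle tail of the stationary states and cancels in energy differences. The other comes from the self-energy; it is absent for one flavour and is removed for several flavours by (1). Thus the improvement proposed in [10] holds non-perturbatively, and with this additional term the error is $O(a^2)$ for every $N_f$.

The constants in (2) depend on the level and on the length of the ring. We have not proved bounds uniform in the volume, nor computed the coefficient of the remaining $a^2$ term.

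## References

[1] P. A. M. Dirac, Can. J. Phys. **33** (1955) 650.

[2] S. Gogilidze, N. Ilieva and V. N. Pervushin, *Dirac variables and zero modes of Gauss constraint in finite-volume two-dimensional QED*, preprint UWThPh-1998-6.

[3] S. Coleman, Ann. Phys. **101** (1976) 239.

[4] J. Kogut and L. Susskind, Phys. Rev. D **11** (1975) 395; T. Banks, L. Susskind and J. Kogut, Phys. Rev. D **13** (1976) 1043.

[5] N. S. Manton, Ann. Phys. **159** (1985) 220; J. E. Hetrick and Y. Hosotani, Phys. Rev. D **38** (1988) 2621.

[6] D. M. A. Stuart, *The Schwinger model on $S^1$: Hamiltonian formulation, vacuum and anomaly*, arXiv:1206.3875.

[7] J. Fröhlich and E. Seiler, Helv. Phys. Acta **49** (1976) 889.

[8] M. B. Paranjape and R. Ross, *Instantons and the ground state of the massive Schwinger model*, hep-th/9302072.

[9] S.-H. Shao and N. Sopenko, *An exact QFT/lattice map for fermions*, arXiv:2611.05329.

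[10] R. Dempsey, I. R. Klebanov, S. S. Pufu and B. Zan, *Discrete chiral symmetry and mass shift in lattice Hamiltonian approach to Schwinger model*, arXiv:2206.05308.

[11] R. Dempsey, I. R. Klebanov, S. S. Pufu, B. T. Søgaard and B. Zan, *Phase diagram of the two-flavor Schwinger model at zero temperature*, arXiv:2305.04437.

[12] P. Ludwig and C. Urbach, *$O(a)$ improvement in the Hamiltonian formulation of the Schwinger model with staggered fermions*, arXiv:2612.30922.

[13] T. Okuda, *The critical mass of the Schwinger model with staggered and Wilson fermions*, arXiv:2612.40704.

[14] J. Glimm and A. Jaffe, *Quantum field theory models*, in *Statistical Mechanics and Quantum Field Theory* (Les Houches 1970), Gordon and Breach, 1971.

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987, Ch. 3.
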